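# Atoms of free algebras in cyclic varieties, and Tarski's conjecture on free cylindric algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee and Khaled proved that the free relativized diagonal-free set algebras are atomless and have no nontrivial zero-dimensional elements. We determine exactly which subvarieties have this property. For example, it holds as soon as a single commutativity axiom is deleted from the axioms of diagonal-free cylindric algebras. The result follows from a description of the atoms of free algebras in every cyclic variety of Boolean algebras with operators. The same method proves Tarski's conjecture that all atoms of a finitely generated free cylindric algebra of infinite dimension are zero-dimensional.

## 1. Introduction

Let $\mathsf{Dr}_\alpha$ be the variety of Boolean algebras with unary operations $c_i$ ($i\in\alpha$) satisfying
$$c_i0=0,\qquad x\le c_ix,\qquad c_i(x\cdot c_iy)=c_ix\cdot c_iy .$$
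By [BK], this is the class $\mathsf{Drs}_\alpha$ of relativized diagonal-free set algebras. Adding all identities $c_ic_jx=c_jc_ix$ gives the variety $\mathsf{Df}_\alpha$ of diagonal-free cylindric algebras.

We write $\mathrm{Fr}_X\mathsf V$ for the free algebra of a variety $\mathsf V$ over $X$. Its atoms correspond to the complete consistent formulas of the associated logic.

### Previous results

1. **Banerjee and Khaled** [BK, Theorems 2 and 3]. For $\alpha\ge2$ and $X\ne\emptyset$, the algebra $\mathrm{Fr}_X\mathsf{Dr}_\alpha$ is atomless, and its only zero-dimensional elements are $0$ and $1$.

2. **Andréka, Jónsson and Németi** [AJN]; see also [AN]. If a discriminator variety of Boolean algebras with operators has finite type and is generated by its finite members, then its finitely generated free algebras are atomic.

3. **Tarski** [HMT, 2.5.11]. For finite $m\geq 1$, the free cylindric algebra $\mathrm{Fr}_m\mathsf{CA}_\alpha$ has exactly $2^m$ zero-dimensional atoms when $\alpha$ is infinite. Tarski conjectured that it has no other atoms [HMT, Remark 2.5.12 and Problem 2.6].

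4. **Khaled and Németi** [KN]. For infinite $\alpha$, the analogue of Tarski's conjecture holds for the classes of set algebras $\mathsf{Gs}_\alpha,\mathsf D_\alpha,\mathsf G_\alpha$, while $\mathrm{Fr}_m\mathsf{Crs}_\alpha$ is atomless. They left the conjecture itself open, and gave a result suggesting that it might fail.

The proofs of 1 and 4 use representations by set algebras. Our main arguments use only endomorphisms of the free algebra, so they need no representation theorem and no finite model property.

### New results

A *BAO* is a Boolean algebra with any set of further operations, each normal and additive in each argument. Constants are allowed. A *basic diamond* is a term $f(1,\dots,1,y,1,\dots,1)$, where $f$ is one of these operations. A *diamond* is a unary term built from $y$ and the basic diamonds by $+$ and composition.

A variety of BAOs is *cyclic* if for every basic diamond $\gamma$ there is a diamond $\gamma^*$ such that, in all members,
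$$\gamma^*(u)\cdot v=0\ \Longrightarrow\ u\cdot\gamma(v)=0. \tag{S}$$
All subvarieties of $\mathsf{Dr}_\alpha$, $\mathsf{Crs}_\alpha$ and $\mathsf{CA}_\alpha$ are cyclic, with $c_i^*=c_i$. So are all varieties of relation algebras and of tense algebras.

An element $e$ is *zero-dimensional* if $\gamma e\le e$ for all basic diamonds $\gamma$, and hence for all diamonds. For cylindric-like algebras this is the usual notion.

A *discriminator decomposition* of $\mathsf V$ is an expression $\mathsf V=\mathsf W\vee\mathsf D$, where $\mathsf W$ is a proper subvariety and $\mathsf D$ is a discriminator variety. An algebra in $\mathsf V$ is *isolated* if it is simple, is finitely presented in $\mathsf V$, and lies outside $\mathsf W$ for some such decomposition.

**Theorem A.** *Let $\mathsf V$ be a cyclic variety of BAOs.*

(a) *Let $X$ be finite and nonempty, and let $F=\mathrm{Fr}_X\mathsf V$. Every atom of $F$ lies in a simple direct factor of $F$. A surjective homomorphism from $F$ onto a simple algebra $A$ is, up to isomorphism, a projection onto a direct factor if and only if $A$ is isolated. Thus the atoms of $F$ are exactly the atoms of its isolated quotients.*

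(b) *$\mathsf V$ has no discriminator decomposition if and only if every zero-dimensional element of every free algebra of $\mathsf V$ is the value of a constant term. In that case $\mathrm{Fr}_X\mathsf V$ is atomless for all $X\neq\emptyset$.*

(c) *Suppose $\mathsf V$ has finite type and is generated by its finite members. Then $\mathrm{Fr}_X\mathsf V$ is atomless for all $X\ne\emptyset$ if and only if $\mathsf V$ has no discriminator decomposition.*

Call $\mathsf V$ *diffuse* if, for every $X\neq\emptyset$, the algebra $\mathrm{Fr}_X\mathsf V$ is atomless and has no zero-dimensional elements other than $0,1$. The Banerjee–Khaled theorem says that $\mathsf{Dr}_\alpha$ is diffuse.

For a Coxeter matrix $M=(m_{ij})_{i,j\in\alpha}$, let $\mathsf{Dr}(M)\subseteq\mathsf{Dr}_\alpha$ be defined by the braid identities
$$c_ic_jc_i\cdots y=c_jc_ic_j\cdots y\qquad(m_{ij}\text{ letters on each side}),$$
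for $i\ne j$ with $m_{ij}<\infty$. A subvariety of $\mathsf{Dr}_I$ is *discrete* if it satisfies $c_iy=y$ for all $i\in I$. The *joint embedding property* means that any two nontrivial members embed in a common member.

**Theorem B.**

(a) *A subvariety of $\mathsf{Dr}_\alpha$ is diffuse if and only if it has no discriminator decomposition.*

(b) *Let $\mathsf V$ be a cyclic variety with the joint embedding property that is not a discriminator variety. Then $\mathsf V$ is diffuse. Moreover, for every $A\in\mathsf V$ and $X\ne\emptyset$, the $\mathsf V$-coproduct $A[X]$ of $A$ and $\mathrm{Fr}_X\mathsf V$ is atomless, and all its zero-dimensional elements lie in $A$.*

(c) *$\mathsf{Dr}(M)$ is diffuse if the Coxeter group of $M$ is infinite. If the group is finite, every finitely generated free algebra of $\mathsf{Dr}(M)$ has an atom.*

(d) *Let $\alpha=I_0\sqcup I_1$, and let $\mathsf U_k\subseteq\mathsf{Dr}_{I_k}$ be arbitrary non-discrete varieties ($k=0,1$). The variety of all algebras whose $I_k$-reduct lies in $\mathsf U_k$ for both $k$ is diffuse.*

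The Banerjee–Khaled theorem is the case of (c) in which $m_{ij}=\infty$ for all $i\neq j$. Taking entries in $\{2,\infty\}$ gives a sharp strengthening. For finite $\alpha\ge2$, their conclusion survives the addition of **every proper subset of the commutativity axioms**, and fails for the full set. For infinite $\alpha$ it holds even for $\mathsf{Df}_\alpha$.

**Theorem C (Tarski's conjecture).** *Let $\alpha$ be infinite and $1\le m<\omega$. For every variety $\mathsf V\subseteq\mathsf{CA}_\alpha$, all atoms of $\mathrm{Fr}_m\mathsf V$ are zero-dimensional. In particular, $\mathrm{Fr}_m\mathsf{CA}_\alpha$ has exactly $2^m$ atoms.*

Section 5 proves this without assuming that the cylindrifications commute.

Finally, [BK, §6.1] asks for a non-discriminator variety of BAOs of finite type, generated by its finite members, whose finitely generated free algebras are all atomic. As literally stated, this is answered by the variety of all modal algebras (cf. [Be1]), which is not cyclic. We give an example inside the class studied in [BK].

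**Theorem D.** *Some subvariety of $\mathsf{Dr}_2$ is generated by its finite members, is not a discriminator variety, and has all its finitely generated free algebras atomic.*

Atoms of free modal and tense algebras were studied by Bellissima [Be1, Be2] and Wolter [W]. I cite those papers from memory, and they may contain instances of Theorems A and B for particular modal varieties. When $\mathsf V$ is itself a discriminator variety, Theorem A adds nothing essential to [AJN].

## 2. Preliminaries

In Sections 2 and 3, $\mathsf V$ is a cyclic variety. We write $\oplus$ for symmetric difference.

Diamonds are normal and additive, hence monotone, and they commute with homomorphisms. Condition (S) extends to all diamonds by putting $y^*=y$, $(\gamma+\theta)^*=\gamma^*+\theta^*$ and $(\gamma\theta)^*=\theta^*\gamma^*$.

**Lemma 1 (locality).** *For every term $t(x_1,\dots,x_n)$ there are diamonds $\gamma,\delta$, with $\delta y\ge y$, such that the following hold in every member of $\mathsf V$:*
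$$t(\bar u)\oplus t(\bar v)\le\gamma\Big(\sum_k (u_k\oplus v_k)\Big); \tag{1}$$
$$u_k\cdot\delta b=v_k\cdot\delta b\ \text{ for all }k\quad\Longrightarrow\quad t(\bar u)\cdot b=t(\bar v)\cdot b. \tag{2}$$

*Proof.* For an operator $f$, changing one argument at a time and using additivity gives
$$f(\bar u)\oplus f(\bar v)\le\sum_k f(1,\dots,1,u_k\oplus v_k,1,\dots,1).$$
Now (1) follows by induction on $t$.

Put $\delta y=y+\gamma^*y$ and $s=\sum_k(u_k\oplus v_k)$. The hypothesis of (2) gives $\gamma^*(b)\cdot s=0$. Hence $b\cdot\gamma s=0$ by (S), and (1) gives the conclusion. ∎

If $e$ is zero-dimensional, then $\gamma^*(e)\cdot-e=0$, so $e\cdot\gamma(-e)=0$ for every diamond $\gamma$. Thus $-e$ is zero-dimensional. The zero-dimensional elements therefore form a Boolean subalgebra, and homomorphisms preserve them. In particular, a term that represents a zero-dimensional element of a free algebra takes only zero-dimensional values in $\mathsf V$.

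For zero-dimensional $e\in A$, the relation $u\cdot e=v\cdot e$ is a congruence, by (1). We denote the quotient by $A|e$ and identify it with the interval $[0,e]$. Its diamonds are the restrictions of those of $A$, and
$$A\cong A|e\times A|{-e}.$$
Every decomposition into two direct factors has this form, because $(1,0)$ is zero-dimensional in a product. A subdirectly irreducible algebra has only the zero-dimensional elements $0,1$.

For a diamond $\eta$, let $\mathsf V_\eta$ be the subvariety of $\mathsf V$ defined by
$$\theta y\le\eta y\qquad\text{for all diamonds }\theta .$$
In its members, $\eta y$ is a zero-dimensional element above $y$.

Recall that a variety of BAOs is a discriminator variety if and only if some unary term $t$ satisfies $t(0)=0$ and $t(y)=1$ for $y\ne0$ in all subdirectly irreducible members. These members are then simple. The next lemma is standard; compare [KK].

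**Lemma 2.** *A subvariety $\mathsf D\subseteq\mathsf V$ is a discriminator variety if and only if $\mathsf D\subseteq\mathsf V_\eta$ for some diamond $\eta$.*

*Proof.* In a subdirectly irreducible member of $\mathsf V_\eta$, if $y\neq0$ then $\eta y$ is nonzero and zero-dimensional, so $\eta y=1$.

Conversely, let $t$ be a term as above for $\mathsf D$, and take $\gamma$ from (1). In the subdirectly irreducible members of $\mathsf D$ we have $t(y)=t(y)\oplus t(0)\le\gamma y$. So $\gamma y=1$ for $y\ne0$, and these members lie in $\mathsf V_\gamma$. ∎

## 3. Proof of Theorem A

The following two propositions are the core of the paper. Both use substitutions of the form $x\mapsto x\cdot e$ or $x\mapsto x+-e$, familiar from Löwenheim's method for solving Boolean equations.

**Proposition 3.** *Let $X\neq\emptyset$, and let $a$ be an atom of $F=\mathrm{Fr}_X\mathsf V$. There is a zero-dimensional $e\ge a$ such that $F|e$ is simple and lies in $\mathsf V_\eta$ for some diamond $\eta$.*

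*Proof.* Write $a=t(\bar x)$, take $\delta$ from Lemma 1, and put $e=\delta a\geq a$. Fix $x\in X$. Let $h_0,h_1$ be the endomorphisms of $F$ that fix the other generators and satisfy
$$h_0(x)=x\cdot e,\qquad h_1(x)=x+-e .$$
Both images agree with $x$ on $e=\delta a$. By (2) with $b=a$, and then by applying $\delta$,
$$a\le h_k(a),\qquad e\le h_k(e)\qquad(k=0,1).$$

Put $z_0=x\cdot-e$ and $z_1=-x\cdot-e$. Then
$$h_0(z_0)=x\cdot e\cdot-h_0(e)=0,\qquad h_1(z_1)=-x\cdot e\cdot-h_1(e)=0.$$
Let $\theta$ be any diamond. We have $h_k(\theta^*z_k)=0$, while $h_k(a)\ne0$. Hence $a\not\le\theta^*z_k$. As $a$ is an atom, $a\cdot\theta^*z_k=0$ for $k=0,1$.

Since $z_0+z_1=-e$, we get $\theta^*(-e)\cdot a=0$. By (S), $\theta a\le e$. This holds for every diamond, in particular for $\theta\delta$, so $\theta e\le e$. Thus $e$ is zero-dimensional.

Now let $0\ne y\le e$. Then $y\cdot\delta a\ne0$, so $\delta^*y\cdot a\neq0$ by (S), and therefore $a\le\delta^*y$. With $\eta=\delta\delta^*$ we obtain $\eta y=e$. Hence $F|e$ is simple and belongs to $\mathsf V_\eta$. ∎

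**Proposition 4.** *Let $w(\bar x)$ be a term that takes only zero-dimensional values in $\mathsf V$, and suppose $\mathsf V\models w(\bar0)=0$. There is a diamond $\eta$ such that every $A\in\mathsf V$ in which $w$ takes the value $1$ lies in $\mathsf V_\eta$.*

*Consequently $\mathsf V=\mathsf W\vee\mathsf V_\eta$, where $\mathsf W$ is the subvariety defined by $w=0$.*

*Proof.* Take $\gamma,\delta$ from Lemma 1 for $w$, and put $\eta=\gamma\delta$. Suppose $w(\bar u)=1$ in $A$. Given $b\in A$, put $v_k=u_k\cdot\delta b$.

By (2), $b\le w(\bar v)$. By (1),
$$w(\bar v)=w(\bar v)\oplus w(\bar0)\le\gamma\Big(\sum_k v_k\Big)\le\eta b .$$
Since $w(\bar v)$ is zero-dimensional, $\theta b\le w(\bar v)\le\eta b$ for every diamond $\theta$. So $A\in\mathsf V_\eta$.

In a subdirectly irreducible member of $\mathsf V$, the term $w$ takes only the values $0,1$. Each such member therefore lies in $\mathsf W$ or in $\mathsf V_\eta$. ∎

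We also need a converse construction.

**Lemma 5.** *Let $\mathsf V=\mathsf W\vee\mathsf D$ with $\mathsf D\subseteq\mathsf V_\eta$, and let $s$ be a term that vanishes on $\mathsf W$. If $p$ is a value of $s$ in $A\in\mathsf V$, then $z=\eta p$ is zero-dimensional, $p\le z$, and $A|z\in\mathsf V_\eta$.*

*Proof.* For each diamond $\theta$ and a new variable $y$, consider
$$s\le\eta s,\qquad\theta\eta s\le\eta s,\qquad\theta(y\cdot\eta s)\le\eta(y\cdot\eta s).$$
These hold in $\mathsf D$. They hold in $\mathsf W$ because all the displayed terms vanish there. So they hold in $\mathsf V$. ∎

### Proof of Theorem A(a)

The first assertion follows from Proposition 3.

*Simple direct factors are isolated.* Let $A=F|e$ be simple, with $e=t(\bar x)$, where $\bar x$ lists $X$. Let $\bar a$ be the image of $\bar x$ in $A$. The algebra $A$ is presented by the single relation $t(\bar x)=1$. The term $t$ takes only the values $0,1$ in $A$, and $t(\bar a)=1$.

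If $t(\bar u)=1$ in $A$, then $\bar a\mapsto\bar u$ extends to an endomorphism of $A$, which is injective by simplicity. Choose $\bar u$ with $u_1=0$ if $a_1\ne0$, and with $u_1=1$ if $a_1=0$. No injective endomorphism sends $a_1$ to $u_1$, so $t(\bar u)=0$.

Thus $t$ is not constant on $A$, and $w=t(\bar x)\oplus t(\bar0)$ does not vanish on $A$. Proposition 4 and Lemma 2 give a discriminator decomposition $\mathsf V=\mathsf W\vee\mathsf V_\eta$ with $A\notin\mathsf W$.

*Isolated quotients are direct factors.* Let $h:F\to A$ be onto, with $A$ isolated. Fix $\mathsf V=\mathsf W\vee\mathsf D$ with $A\notin\mathsf W$ and $\mathsf D\subseteq\mathsf V_\eta$. Choose a term $s$ that vanishes on $\mathsf W$ but not on $A$.

As $h$ is onto, $s$ has a value $p\in F$ with $h(p)\neq0$. Put $z=\eta p$. By Lemma 5, $z$ is zero-dimensional, $F|z\in\mathsf V_\eta$, and $h(z)\neq0$. Hence $h(z)=1$.

Since $A$ is finitely presented and $X$ is finite, $\ker h$ is a finitely generated congruence. Taking the sum of the symmetric differences of its generating pairs, we see that it is generated by one pair $(r,0)$. Put
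$$e=z\cdot-\eta(z\cdot r).$$
Because $F|z\in\mathsf V_\eta$, the element $e$ is zero-dimensional and $e\cdot r=0$. So the kernel of $F\to F|e$ contains $\ker h$. Also $h(e)=1$, which gives the reverse inclusion. ∎

### Proof of Theorem A(b)

Suppose $z(\bar x)$ is a zero-dimensional element of a free algebra and is not the value of a constant term. Then $w=z(\bar x)\oplus z(\bar0)$ is nonzero, and Proposition 4 gives a discriminator decomposition.

Conversely, let $\mathsf V=\mathsf W\vee\mathsf D$ with $\mathsf W$ proper and $\mathsf D\subseteq\mathsf V_\eta$. Choose $s(\bar x)$ vanishing on $\mathsf W$ but not on $\mathsf V$, and let $y$ be a new variable. By Lemma 5, $z=\eta(s\cdot y)$ is zero-dimensional in the free algebra on $\bar x,y$. The substitution $y\mapsto1$ sends $z$ to $\eta s\ge s\neq0$, whereas $y\mapsto0$ sends $z$ to $0$. So $z$ is not the value of a constant term.

If there is no discriminator decomposition, there are no isolated algebras. By (a), $\mathrm{Fr}_X\mathsf V$ is then atomless for finite $X\neq\emptyset$. For infinite $X$ it is always atomless, by Pigozzi's argument [HMT, 2.5.13]: if $t\ne0$ and the generator $y$ does not occur in $t$, then $t\cdot y$ and $t\cdot-y$ are both nonzero. ∎

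### Proof of Theorem A(c)

One direction is in (b). For the other, let $\mathsf V=\mathsf W\vee\mathsf D$ with $\mathsf W$ proper and $\mathsf D\subseteq\mathsf V_\eta$. Some finite subdirectly irreducible $A\in\mathsf V$ lies outside $\mathsf W$.

Apply Lemma 5 to a nonzero value in $A$ of a term vanishing on $\mathsf W$. The resulting $z$ equals $1$, so $A\in\mathsf V_\eta$ and $A$ is simple. A finite algebra of finite type is presented by its operation tables, so $A$ is isolated. It has an atom and is a quotient of a finitely generated free algebra. By (a), that free algebra has an atom. ∎

## 4. Proof of Theorem B

Part (a) is immediate from Theorem A(b), since every constant term equals $0$ or $1$ in $\mathsf{Dr}_\alpha$.

### Proof of (b)

Add a constant for each element of $A$. Let $\mathsf V^A$ be the variety of $\mathsf V$-algebras in which these constants define a homomorphism from $A$. It is cyclic, it has the same diamonds as $\mathsf V$, and $A[X]=\mathrm{Fr}_X\mathsf V^A$.

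Let $z(\bar x)\in A[X]$ be zero-dimensional, and suppose $w=z(\bar x)\oplus z(\bar0)\ne0$. Take $\eta$ from Proposition 4, applied in $\mathsf V^A$. The algebra $B=A[X]|w$ is nontrivial, and $w$ takes the value $1$ in it.

By Lemma 2 there is $P\in\mathsf V\setminus\mathsf V_\eta$, necessarily nontrivial. Embed $P$ and the $\mathsf V$-reduct of $B$ into some $C\in\mathsf V$, and interpret the new constants in $C$ through $B$. Then $w$ takes the value $1$ in $C$. So $C$ satisfies the identities of $\mathsf V_\eta$, and hence so does $P$. This is a contradiction.

Therefore $z=z(\bar0)\in A$. As $X$ was arbitrary, Theorem A(b) shows that $A[X]$ is atomless for $X\neq\emptyset$.

Finally take $A=\mathrm{Fr}_\emptyset\mathsf V$, so that $A[X]=\mathrm{Fr}_X\mathsf V$. Suppose $e\in A$ is zero-dimensional and $e\neq 0,1$. The constant term $e$ equals $1$ in $A|e$ and $0$ in $A|{-e}$. These two nontrivial algebras then have no common extension, contrary to hypothesis. So $\mathsf V$ is diffuse. ∎

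### Proof of (c)

First we show that $\mathsf{Dr}(M)$ has the joint embedding property. Let $A,B$ be nontrivial members. By the Jónsson–Tarski representation [JT], they are algebras of subsets of nonempty sets $S,T$, with each $c_i$ given by saturation under an equivalence relation.

Give $S\times T$ the product equivalence relations. Then $c_i(a\times b)=c_ia\times c_ib$. So the finite unions of rectangles $a\times b$, with $a\in A$ and $b\in B$, form an algebra in $\mathsf{Dr}_\alpha$. The braid identities hold on rectangles, hence everywhere by additivity. The maps $a\mapsto a\times T$ and $b\mapsto S\times b$ are embeddings.

Let $G$ be the Coxeter group, with generators $s_i$. On $\mathcal P(G)$ put $c_iY=Y\cup Ys_i$. Both sides of the braid identity for $i,j$ preserve arbitrary unions and send $\{g\}$ to the coset $g\langle s_i,s_j\rangle$. So $\mathcal P(G)\in\mathsf{Dr}(M)$.

For each diamond $\eta$, the set $\eta\{1_G\}$ is finite. On the other hand, every $g\in G$ lies in $\theta\{1_G\}$ for some diamond $\theta$. If $G$ is infinite, Lemma 2 therefore shows that $\mathsf{Dr}(M)$ is not a discriminator variety, and (b) applies.

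Suppose $G$ is finite. We use two standard facts [BB]: any two reduced words for the same element are connected by braid moves, and the longest element has a reduced word beginning with any prescribed $s_i$. Let $\eta$ be the composite of the $c_i$ along a reduced word for the longest element. Since each $c_i$ is idempotent, $c_i\eta y=\eta y$ for all $i$.

For finite $X$, the element $e=-\eta(\sum X)$ of $F=\mathrm{Fr}_X\mathsf{Dr}(M)$ is thus zero-dimensional. It is nonzero, as one sees by sending all generators to $0$. All generators vanish in $F|e$, so $F|e$ has two elements and $e$ is an atom. ∎

### Proof of (d)

We build the free algebra by applying the two groups of operations alternately, as is usual for fusions of modal logics (cf. [KW]).

Let $\mathsf U\subseteq\mathsf{Dr}_I$ be a non-discrete variety and let $A\in\mathsf U$. Let $B$ be a Boolean algebra containing $A$ as a Boolean subalgebra. Call a Boolean homomorphism $g:B\to C$ *admissible* if $C\in\mathsf U$ and the restriction of $g$ to $A$ preserves all $c_i$.

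**Lemma 6.**

(i) *If $0\neq b\in B$, then $g(b)\ne0$ for some admissible $g$.*

(ii) *If $b\in B\setminus A$, then $g(b)$ is not zero-dimensional for some admissible $g$.*

*Proof.* Let $E$ be a finite subalgebra of $B$ containing $b$, and put $E_0=E\cap A$. Below each atom $p$ of $E_0$ choose an atom $\hat p$ of $E$. Then
$$r(v)=\sum\{p:\hat p\le v\}$$
defines a Boolean homomorphism $r:E\to A$ fixing $E_0$ pointwise. In particular, $r$ preserves every relation $c_iu=v$ with $u,v\in E_0$.

Apply compactness to the identities of $\mathsf U$ together with the operation tables of $B$ and $A$. To obtain an admissible $g$ with $g(b)\ne0$, it suffices to arrange $r(b)\ne0$ for all sufficiently large $E$. The same holds for the condition $c_ig(b)\ne g(b)$, with $i$ fixed.

For (i), choose one of the atoms $\hat p$ below $b$.

For (ii), the elements of $A$ lying below $b$ or below $-b$ generate a proper ideal of $A$, since otherwise $b\in A$. Let $\mathcal F$ be an ultrafilter of $A$ disjoint from this ideal. Every member of $\mathcal F$ meets both $b$ and $-b$.

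*Case 1: there are $i\in I$ and $v\in A\setminus\mathcal F$ with $c_iv\in\mathcal F$.* Let $E$ contain $v$, and let $p$ be the atom of $E_0$ in $\mathcal F$. Since $p\cdot c_iv\ne0$, some atom $q\le v$ of $E_0$ satisfies $p\cdot c_iq\ne0$. Then also $q\cdot c_ip\ne0$. Moreover $q\ne p$, because $v\notin\mathcal F$.

Choose $\hat q$ arbitrarily, and then choose $\hat p$ so that exactly one of $\hat p,\hat q$ is below $b$. Now $r(b)$ contains one of $p,q$ and is disjoint from the other. Hence $c_ir(b)\ne r(b)$.

*Case 2: there are no such $i,v$.* Then the characteristic function $A\to\{0,1\}$ of $\mathcal F$ preserves every $c_i$. Choose $C\in\mathsf U$ with an element $y$ that is not zero-dimensional. Extend $\mathcal F$ to two ultrafilters of $B$, containing $b$ and $-b$ respectively. Together they define a Boolean homomorphism $g:B\to\{0,y,-y,1\}\subseteq C$ with $g(b)=y$. On $A$ it is the characteristic function of $\mathcal F$, so it is admissible. ∎

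Let $\mathsf V$ be the variety in (d), and read the index of $\mathsf U_n$ modulo $2$. Let $B_0\in\mathsf U_0$ be the two-element algebra and let $B_1=\mathrm{Fr}_X\mathsf U_1$.

Suppose $B_{n-1}\in\mathsf U_{n-1}$ is a Boolean subalgebra of $B_n\in\mathsf U_n$. Let $B_{n+1}$ be the $\mathsf U_{n-1}$-algebra with generators $B_n$, whose relations are the Boolean tables of $B_n$ and the operator tables of $B_{n-1}$. The natural map $B_n\to B_{n+1}$ is admissible, and every admissible map factors through it. By Lemma 6(i) it is injective, and we regard it as an inclusion.

The union $B=\bigcup_nB_n$ is a $\mathsf U_0$-algebra as the union of the even stages, and a $\mathsf U_1$-algebra as the union of the odd stages. So $B\in\mathsf V$, and $X$ generates $B$. Any map from $X$ into a member of $\mathsf V$ extends successively to $B_1,B_2,\dots$ by the universal properties. Hence $B=\mathrm{Fr}_X\mathsf V$.

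An element other than $0,1$ lies in $B_n\setminus B_{n-1}$ for some $n\ge1$. By Lemma 6(ii) it is not zero-dimensional in $B_{n+1}$, and so it is not zero-dimensional in $B$. This holds for every $X$, so $\mathsf V$ is diffuse by Theorem A(b). ∎

## 5. Tarski's conjecture

Consider $\mathsf{Dr}_\alpha$-algebras with constants $d_{ij}$ satisfying the following, for pairwise distinct $i,j,k$:
$$\begin{gathered}
d_{ii}=1,\qquad d_{ij}=d_{ji},\qquad d_{ij}\cdot d_{jk}\le d_{ik},\\
c_kd_{ij}=d_{ij},\qquad c_id_{ij}=1,\qquad d_{ij}\cdot c_i(d_{ij}\cdot y)\le y .
\end{gathered}\tag{3}$$
These laws hold in $\mathsf{CA}_\alpha$ [HMT, §1.3]. They also hold in the classes $\mathsf D_\alpha$ and $\mathsf G_\alpha$ of [KN].

**Theorem 7.** *Let $\alpha$ be infinite, let $\mathsf V$ be any variety of such algebras, and let $F=\mathrm{Fr}_m\mathsf V$ with $1\le m<\omega$. Every atom of $F$ is zero-dimensional, and there are at most $2^m$ atoms. Every zero-dimensional element of $F$ is the symmetric difference of a constant term and a finite sum of atoms.*

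*Proof.* We first show that in every member of every $\mathsf V_\eta$, all diagonals equal $1$ and all $c_k$ are the identity. Call such an algebra discrete.

Only finitely many indices occur in $\eta$, so there are distinct $i,j$ that do not occur in it. Then
$$1=c_id_{ij}\le\eta d_{ij}=d_{ij}.$$
Whenever $i\ne j$, $d_{ij}=1$ and $k\notin\{i,j\}$, we have $d_{ik}=d_{ji}\cdot d_{ik}\le d_{jk}$. Hence
$$1=c_id_{ik}\le c_id_{jk}=d_{jk}.$$
Replacing one index at a time, we conclude that all diagonals equal $1$. The last law in (3) now gives $c_ky=y$ for all $k$ and $y$.

Let $a$ be an atom of $F$. By Proposition 3, $a\le e$ for a zero-dimensional $e$ with $F|e\in\mathsf V_\eta$ for some $\eta$. So $F|e$ is discrete, and $c_ka=a$ for every $k$.

Let $e$ now be any finite sum of atoms. Then $e$ is zero-dimensional, and $F|e$ is a product of discrete algebras. So $F|e$ is generated by $m$ elements as a Boolean algebra, and has at most $2^m$ atoms. Thus $F$ has at most $2^m$ atoms.

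Finally, let $z(\bar x)$ be zero-dimensional, and put $w=z(\bar x)\oplus z(\bar0)$. The term $w$ takes the value $1$ in $F|w$. By Proposition 4, $F|w$ lies in some $\mathsf V_\eta$, so it is discrete and hence finite. Therefore $w$ is a finite sum of atoms, and $z=z(\bar0)\oplus w$. ∎

**Proof of Theorem C.** The first assertion is contained in Theorem 7. By Tarski's theorem [HMT, 2.5.11], the $2^m$ elements
$$-c_0{-d_{01}}\cdot\prod_{k<m}\pm x_k$$
are the zero-dimensional atoms of $\mathrm{Fr}_m\mathsf{CA}_\alpha$. By Theorem 7 there are no other atoms. ∎

In particular, $\mathrm{Fr}_m\mathsf{CA}_\alpha$ is the direct product of a discrete algebra with $2^{2^m}$ elements and an atomless algebra.

## 6. Proof of Theorem D

Let $L$ be the set $\mathbb Z$ with two equivalence relations. The $R_0$-classes are $\{2j,2j+1\}$, and the $R_1$-classes are $\{2j+1,2j+2\}$.

For $n\ge1$, form $P_n$ as follows. Restrict $L$ to $\{0,\dots,2n+1\}$. Add a new point $\ell$ to the $R_0$-class $\{0,1\}$ and a new point $r$ to the $R_0$-class $\{2n,2n+1\}$. Both new points are $R_1$-singletons. The two enlarged classes are the *end classes*; all other classes have at most two points.

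Let $A_n\in\mathsf{Dr}_2$ be the algebra of all subsets of $P_n$, with $c_i$ the saturation under $R_i$. Let $\mathsf V$ be the variety generated by the $A_n$. Put $\Diamond y=c_0y+c_1y$, and measure distances in the graph $R_0\cup R_1$.

The $P_n$ are connected and have unbounded diameters, and every diamond is bounded by some $\Diamond^k$. By Lemma 2, $\mathsf V$ is not a discriminator variety.

Let $X$ be finite and $F=\mathrm{Fr}_X\mathsf V$. If $X=\emptyset$, then $F$ has two elements. So assume $X\ne\emptyset$, and let $0\ne t\in F$. We find an atom below $t$.

Call a homomorphism $h:F\to A_n$ *marked* if the three points of some end class are pairwise separated by sets in $h(F)$.

**Step 1: some marked homomorphism does not vanish on $t$.**

Take any $h:F\to A_n$ with $h(t)\neq0$, and suppose it is not marked. Let $Q$ be the set of atoms of the finite algebra $h(F)$. The relations $p\,R_i\,q\iff p\le c_iq$ are equivalence relations on $Q$, and they identify $h(F)$ with the algebra of all subsets of $Q$.

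If three distinct atoms were $R_i$-equivalent, one $R_i$-class of $P_n$ would meet all three, and $h$ would be marked. So the $R_i$-classes of $Q$ are the orbits of a permutation $\rho_i$ with $\rho_i^2=\mathrm{id}$.

Choose $q\in Q$ below $h(t)$. Define $\pi:L\to Q$ by
$$\pi(0)=q,\qquad\pi(2j+1)=\rho_0\pi(2j),\qquad\pi(2j+2)=\rho_1\pi(2j+1)\qquad(j\in\mathbb Z).$$
This map sends each $R_i$-class onto an $R_i$-class, so taking inverse images is a homomorphism. Hence $t$ is true at the point $0$ of $L$ under some valuation.

Truth of $t$ at a point depends only on the ball of radius $d$ around it and on the valuation in that ball, where $d$ is the nesting depth of the $c_i$ in a term for $t$. Copy this ball and its valuation, by an even shift, into the middle of a sufficiently long $P_N$. We may then choose the valuation freely at $\ell,0,1,2$.

Fix $x\in X$. Make $x$ true at $\ell$ and $1$, and false at $0$ and $2$. Then $x$ separates $0$ from both $\ell$ and $1$, and $c_1(-x)$ separates $1$ from $\ell$. The resulting homomorphism is marked and does not vanish on $t$.

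**Step 2: there is an atom below $t$.**

Let $h:F\to A_n$ be marked, with $h(t)\neq0$. Choose pairwise disjoint $s_1,s_2,s_3\in F$ whose images all meet one end class, and put
$$\mu=c_0s_1\cdot c_0s_2\cdot c_0s_3 .$$
Then $h(\mu)\ne0$. For every $N$ and every homomorphism $g:F\to A_N$, the set $g(\mu)$ is contained in the union of the end classes.

Let $k$ be the diameter of $P_n$, and put
$$u=t\cdot\Diamond^k\mu\cdot-\Diamond^{k+2}(-\Diamond^k\mu).$$
Since $h(\Diamond^k\mu)=1$, we have $h(u)=h(t)\ne0$.

Suppose $N\ge k+2$. Every point of $P_N$ within distance $k$ of an end class is within distance $k+2$ of a point whose distance from both end classes exceeds $k$. At the left end, the point $k+2$ serves, and the right end is symmetric. Hence $g(u)=0$ for every $g:F\to A_N$.

The homomorphisms from $F$ to the algebras $A_N$ separate the elements of $F$. So the elements below $u$ are separated by the finitely many homomorphisms into the finite algebras $A_1,\dots,A_{k+1}$. There are therefore only finitely many elements below $u$. Since $0\ne u\le t$, there is an atom below $t$. ∎

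## References

[AJN] H. Andréka, B. Jónsson, I. Németi, *Free algebras in discriminator varieties*, Algebra Universalis 28 (1991), 401–447.

[AN] H. Andréka, I. Németi, *Free algebras of discriminator varieties generated by finite algebras are atomic*, arXiv:1602.07583.

[BK] A. Banerjee, M. Khaled, *First order logic without equality on relativized semantics*, arXiv:1807.00690.

[Be1] F. Bellissima, *Atoms in modal algebras*, Z. Math. Logik Grundlag. Math. 30 (1984).

[Be2] F. Bellissima, *Atoms of tense algebras*, Algebra Universalis 28 (1991).

[BB] A. Björner, F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.

[HMT] L. Henkin, J. D. Monk, A. Tarski, *Cylindric Algebras, Part I*, North-Holland, 1971.

[JT] B. Jónsson, A. Tarski, *Boolean algebras with operators, Part I*, Amer. J. Math. 73 (1951), 891–939.

[KN] M. Khaled, I. Németi, *Atoms in infinite dimensional free sequence-set algebras*, arXiv:1903.01527.

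[KK] T. Kowalski, M. Kracht, *Semisimple varieties of modal algebras*, Studia Logica 83 (2006).

[KW] M. Kracht, F. Wolter, *Properties of independently axiomatizable bimodal logics*, J. Symbolic Logic 56 (1991).

[W] F. Wolter, *A note on atoms in polymodal algebras*, Algebra Universalis 37 (1997).
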